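\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Principal eigenfunctions in a fluctuating environment]{On the existence of a principal eigenfunction of nonlocal operators in a randomly fluctuating environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

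\begin{abstract}
We consider the nonlocal dispersal equation
$$\partial_tu=\int_\Om k(x,y)u(t,y)\,dy+a(t,x)u$$
in a bounded domain of $\R^n$, with a growth rate $a$ drawn independently in each year. We ask which environments admit a principal eigenfunction whatever the kernel $k$. Without fluctuations the answer is Coville's condition $1/(\max a-a)\notin L^1$, which for a non-degenerate maximum means $n\le2$. We show that fluctuations change this answer. They act through a single Cram\'er exponent $\alpha$: the critical integrability exponent becomes $\max\{1,1/\alpha\}$ and the critical dimension becomes $\max\{2,2/\alpha\}$. For arbitrary noise we give a series test which is sharp up to an arbitrarily small power. We also find the exponent of the spectral gap at weak dispersal. As a consequence, for $n\ge2$, weak dispersal raises the growth rate of the population if $2/\alpha>n+4$ and lowers it if $2/\alpha<n+4$.
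\end{abstract}

\maketitle

\section{Introduction and Main results}

A population whose members jump between locations, or mutate between traits, is commonly described at low density by
\begin{equation}\label{eq}
\partial_tu=\Lop u+a(t,x)u\quad\text{in }\Om,\qquad \Lop u(x):=\int_\Om k(x,y)u(y)\,dy,
\end{equation}
where the rate of departure is included in $a$. This flow does not regularise, and a principal eigenfunction may fail to exist. For $a=a(x)$ with supremum $\sigma$, Coville \cite{Co1} proved that there is one as soon as $1/(\sigma-a)\notin L^1$, and showed by an example that the condition is sharp; see also \cite{Bu,SZ}. For a smooth $a$ with a non-degenerate interior maximum, the condition reads $n\le2$. In higher dimension and for weak dispersal, the eigenfunction is replaced by a measure with an atom at the best location \cite{Co2}. In population genetics this is Kingman's condensation \cite{Ki}, and the threshold of three traits is that of Waxman and Peck \cite{WP}.

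For time periodic $a$, existence criteria were obtained in \cite{HSV,RS}. They bear on the time average of $a$. For more general time dependence the principal Lyapunov exponent is studied in \cite{SV,OS}, and \cite{OS} lists the existence of an eigenfunction, for almost periodic coefficients, as an open problem. We know of no sharp explicit criterion when $a$ is random in time.

In this paper we give such a criterion for environments with independent years, the standard model of stochastic demography. The time average turns out not to be the right object. Rare runs of years in which an inferior location beats the best one can restore the eigenfunction in any dimension, and we determine when they do.

Throughout the paper we assume the following.
\begin{itemize}
\item[(H1)] $\Om\subset\R^n$ is bounded, open and connected.
\item[(H2)] $k\ge0$ is a bounded Borel function on $\bar\Om\times\bar\Om$, continuous in $x$ uniformly in $y$, and $k\ge c_0>0$ when $|x-y|<\eps_0$.
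\item[(H3)] The restrictions of $a$ to the years $(j-1,j)$, $j\in\Z$, are independent and identically distributed in $L^1((0,1);C(\bar\Om))$, and $M_j:=\int_{j-1}^j\|a(t,\cdot)\|_\infty dt$ satisfies $\E e^{rM_j}<\infty$ for all $r$.
\end{itemize}
By a \emph{kernel} we always mean a function satisfying (H2). This includes the kernels $J((x-y)/g(y))g^{-n}(y)$ of \cite{Co1} with $g$ bounded away from $0$. Autonomous and time periodic coefficients are special cases of (H3).

Let $\omega$ denote the sequence of years, $\vartheta$ the shift by one year, and $\Phi(t,s)$ the solution operator of \eqref{eq} on $C(\bar\Om)$. By the subadditive ergodic theorem,
$$\lambda:=\lim_{N\to\infty}N^{-1}\log\|\Phi(N,0)\|$$
exists almost surely and is deterministic. In the autonomous case it is $-\lambda_p$ in the notation of \cite{Co1}.

\begin{definition}
A \emph{principal eigenfunction} is a measurable map $\omega\mapsto\phi(\omega)\in C(\bar\Om)$ such that, almost surely, $\phi>0$, $\int_\Om\phi=1$, and $\Phi(1,0)\phi(\omega)$ is a multiple of $\phi(\vartheta\omega)$.
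\end{definition}

We use the following notation.
\begin{itemize}
\item $\xi_j(x):=\int_{j-1}^ja(t,x)\,dt$, \ $\bar a:=\E\xi_1$, \ $\sigma:=\max_{\bar\Om}\bar a$, \ $h:=\sigma-\bar a$.
\item $x_0$ is a maximum point of $\bar a$, \ $X_j:=\xi_j-\xi_j(x_0)$, \ $X:=X_1$. Thus $\E X=-h$.
\item $S_{i,j}:=X_{i+1}+\dots+X_j$, \ $K_{i,j}:=\int_\Om e^{S_{i,j}(x)}dx$, \ $f_\theta(t):=\E K_{0,t}^\theta$ for integers $t\ge0$.
\end{itemize}
The strength of the fluctuations is measured by the \emph{Cram\'er exponent}
\begin{equation}\label{alpha}
\alpha:=\sup\big\{\theta\ge0\ \big|\ \E e^{\theta X(x)}\le1\text{ for all }x\in\bar\Om\big\}\in[0,\infty].
\end{equation}
It does not depend on the choice of $x_0$ (see Section \ref{s.prel}). It is infinite when $a$ is deterministic. When $\xi_1$ is Gaussian and $x_0$ is the only maximum point,
$$\frac2\alpha=\sup_{x\ne x_0}\frac{\operatorname{Var}\,(\xi_1(x)-\xi_1(x_0))}{\sigma-\bar a(x)}.$$

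As in the autonomous case, the existence of an eigenfunction amounts to a strict inequality.

\begin{prop}\label{p.gap}
We have $\lambda\ge\sigma$, and a principal eigenfunction exists if and only if $\lambda>\sigma$. It is then unique. Moreover, for every solution with continuous initial datum $u_0\ge0$, $u_0\not\equiv0$, the quotient of $u(N,\cdot)/\int_\Om u(N,\cdot)$ by $\phi(\vartheta^N\omega)$ almost surely tends to $1$, uniformly and exponentially fast.
\end{prop}

The problem is to decide when $\lambda>\sigma$. The explicit form of our non-existence result requires that, near the maximum of $\bar a$, the noise have finitely many modes to leading order.
\begin{itemize}
\item[(H4)] There are a continuous $\eta:\bar\Om\to\R^m$ and a centred random vector $\zeta\in\R^m$, determined by the first year, such that
$$\rho_s:=s^{-1}\sup_{\{h\le s\}}|X+h-\eta\cdot\zeta|\longrightarrow0\quad\text{a.s. as }s\to0,$$
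and $|\zeta|$ and $\sup_s\rho_s$ have all exponential moments.
\end{itemize}
This holds with $\rho_s=0$, for any continuous $\bar a$, when the random part of $a$ is a finite sum of products of a function of $t$ and a function of $x$. Our first main result is the following.

\begin{theorem}[Integrability criterion]\label{t.int}
\
\begin{itemize}
\item[(i)] If $1/h\notin L^1(\Om)$, or if $1/h\notin L^q(\Om)$ for some $1\le q<1/\alpha$, then a principal eigenfunction exists for every kernel.
\item[(ii)] Assume \textup{(H4)}. If $1/h\in L^q(\Om)$ for some $q>\max\{1,1/\alpha\}$, or if $\alpha>1$ and $1/h\in L^1(\Om)$, then there is no principal eigenfunction when $\|k\|_\infty$ is small enough.
\end{itemize}
\end{theorem}

Under (H4), Coville's condition therefore remains necessary and sufficient when $\alpha>1$, while for $\alpha<1$ its exponent moves from $1$ to $1/\alpha$. To express this in terms of the dimension, we introduce a smoothness assumption, which implies (H4) and $\alpha>0$.
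\begin{itemize}
\item[(S)] $\xi_j\in C^2(\Om)$, and $M'_j:=\sup_\Om|D^2\xi_j|$ has all exponential moments. The point $x_0$ is the only maximum point of $\bar a$ in $\bar\Om$, it lies in $\Om$, and $D^2\bar a(x_0)$ is invertible.
\end{itemize}

\begin{theorem}[Critical dimension]\label{t.dim}
Assume \textup{(S)}.
\begin{itemize}
\item[(i)] A principal eigenfunction exists for every kernel if $n\le2$, or if $\E e^{(2/n)X(x_1)}\ge1$ for some $x_1\in\Om\setminus\{x_0\}$. In particular, this is so when $n<2/\alpha$.
\item[(ii)] If $n>\max\{2,2/\alpha\}$, there is no principal eigenfunction when $\|k\|_\infty$ is small enough.
\end{itemize}
\end{theorem}

As an example, consider quadratic selection towards a moving optimum. Let $0\in\Om$ and let $z_j$ be independent Gaussian vectors with mean $0$ and covariance $s^2I$. In year $j$ take $a=-|x|^2+2x\cdot z_j$, which is $-|x-z_j|^2$ up to a term independent of $x$. Then $\log\E e^{\theta X(x)}=\theta(2\theta s^2-1)|x|^2$, and Theorem \ref{t.dim} gives a complete answer:
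\begin{center}
\emph{a principal eigenfunction exists for every kernel if and only if $n\le\max\{2,4s^2\}$.}
\end{center}
Here $\bar a=-|x|^2$ for all $s$, so no criterion on the time average can detect this threshold.

Our next result makes no structural assumption on the noise.

\begin{theorem}[Series test]\label{t.gen}
\
\begin{itemize}
\item[(i)] Suppose that $\sum_tf_\theta(t)<\infty$ for some $\theta\in(0,1]$. If $\|k\|_\infty$ is small enough, there is no principal eigenfunction. There is instead a finite positive random measure $\nu$, with an atom at $x_0$, such that $\Phi(1,0)\nu(\omega)$ is a multiple of $\nu(\vartheta\omega)$.
\item[(ii)] Conversely, suppose that $1/h\notin L^q(\Om)$ for some finite $q$, and that some kernel has no principal eigenfunction. Then for every $\eps>0$ there is $\theta\in(0,1]$ such that $\sum_{t\ge1}t^{-\eps}f_\theta(t)<\infty$.
\end{itemize}
\end{theorem}

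The first hypothesis in (ii) is mild: it holds when $\bar a$ is H\"older continuous and $\Om$ is Lipschitz. For deterministic $a$ we have $\sum_tf_1(t)=\int_\Om(1-e^{-h})^{-1}$, so the series is the random counterpart of Coville's integral. The measure $\nu$ is also present in Theorems \ref{t.int}(ii) and \ref{t.dim}(ii), which are deduced from (i).

We then measure the gap $\lambda-\sigma$. Let $\lambda(d)$ be the exponent $\lambda$ associated with the kernel $d\,k$.

\begin{theorem}[Weak dispersal]\label{t.exp}
Assume \textup{(H4)}, $\alpha>0$, $\inf k>0$, and $|\{x\in\Om\,|\,h(x)\le s\}|=s^{p+o(1)}$ as $s\to0$, for some $p\ge1$. If $\alpha p<1$, then
$$\lambda(d)-\sigma=d^{\frac{2\alpha}{1-\alpha p}+o(1)}\quad\text{as }d\to0.$$
If $\alpha p\ge1$, then $\lambda(d)-\sigma=O(d^r)$ for every $r$.
\end{theorem}

In a constant environment, dispersal can only lower the growth rate; this is Karlin's reduction principle \cite{Ka}. Theorem \ref{t.exp} locates the point at which the principle breaks down.

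\begin{corollary}\label{c.red}
Assume \textup{(S)}, $n\ge2$ and $\inf k>0$. Let $b\in C(\bar\Om)$ be positive, and let $\Lambda(d)$ be the Lyapunov exponent of $\partial_tu=d(\Lop u-bu)+au$. For all small $d>0$, we have $\Lambda(d)>\sigma$ if $2/\alpha>n+4$, and $\Lambda(d)<\sigma$ if $2/\alpha<n+4$.
\end{corollary}

Let us comment on related work and on the method. For two patches, the power $d^{2\alpha}$, which is the formal case $p=0$ of Theorem \ref{t.exp}, was predicted by Derrida and Hilhorst \cite{DH}. The role of \eqref{alpha} in random recursions goes back to Kesten \cite{Ke}. For finitely many patches, Steinsaltz and Tuljapurkar \cite{ST} bound the gap between two powers of $d$ and deduce that migration can be favoured. In these finite models an eigenvector always exists. Kingman's model with random mutation probabilities is treated by Yuan \cite{Y}. A mean-field model with independent noises at many sites is analysed, with the methods of physics, in \cite{BBL}.

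We compare \eqref{eq} with a renewal sum and borrow two tools from the theory of random copolymers: the rare stretch strategy of Bodineau and Giacomin \cite{BG}, and the fractional moment bound of Toninelli \cite{T}. For copolymers these tools give different bounds, and neither is sharp in general \cite{BHO}. Here we show that they meet in the limit of small kernels. The critical case of Theorem \ref{t.dim} and the converse in Theorem \ref{t.gen} need a further argument, based on stopping times.

Some borderline cases remain undecided. Theorem \ref{t.int} does not settle the case where $\alpha\le1$ and the critical integrability exponent of $1/h$ equals $1/\alpha$. Under (S), the only case left is $n=2/\alpha\ge3$ with $\E e^{\alpha X}<1$ throughout $\Om\setminus\{x_0\}$. We do not treat correlated years or unbounded domains.

Section \ref{s.prel} collects preliminary estimates, and Section \ref{s.con} proves Proposition \ref{p.gap}. The existence statements are proved in Section \ref{s.ex} and the non-existence statements in Section \ref{s.non}. Section \ref{s.as} deals with weak dispersal.

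\section{Preliminaries}\label{s.prel}

We write $\F_{i,j}$ for the $\sigma$-field generated by the years $i+1,\dots,j$. Stopping times refer to $(\F_{0,j})_j$. Norms are supremum norms, $\int f$ means $\int_\Om f$, and $\langle f\rangle_A$ is the mean of $f$ over $A$.

Suppose that $\alpha>0$ for one choice of $x_0$, and let $h(x)=0$. Then $\E X(x)=0$ and $\E e^{\theta X(x)}\le1$ for some $\theta>0$, so $X(x)=0$ almost surely. Hence
\begin{equation}\label{gamma}
\alpha>0\quad\Longrightarrow\quad X\equiv0\text{ on }\{h=0\}\text{ almost surely.}
\end{equation}
So either $\alpha=0$ for every choice of $x_0$, or all choices give the same $X_j$.

\subsection{The yearly operator}
Set $U_j:=e^{-\xi_j(x_0)}\Phi(j,j-1)$ and $U_{i,j}:=U_j\cdots U_{i+1}$. By the law of large numbers, $N^{-1}\log\|U_{0,N}\|\to\lambda-\sigma$.

\begin{lemma}\label{l.year}
We have $U_jf=e^{X_j}f+T_jf$, where for $f\ge0$
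$$w_j\int f\le T_jf\le W_j\int f,\qquad w_j:=c_ke^{-2M_j},\quad W_j:=C_ke^{2M_j}.$$
Here $C_k=\|k\|e^{\|k\||\Om|}$, and $c_k>0$ is a constant with $c_k\ge\inf k$.
\end{lemma}

\begin{proof}
Iterate Duhamel's formula. The term of order $0$ is $e^{X_j}f$. The term of order $m$ is an integral over $m$ ordered jump times and over the successive positions. Its integrand is a product of $m$ factors $k$, of $f$, and of the exponential of $\int(a(t,x(t))-a(t,x_0))dt$ along a piecewise constant path $x(t)$. This exponential lies between $e^{-2M_j}$ and $e^{2M_j}$. So $T_jf$ lies between $e^{-2M_j}$ and $e^{2M_j}$ times $\sum_{m\ge1}\Lop^mf/m!$.

The kernel of this last operator is at most $C_k$ and at least $k$. Since $\bar\Om$ is compact and connected, there is $m_0$ such that any two of its points are joined by a chain of $m_0$ steps of length less than $\eps_0/2$. Also $\inf_{x\in\bar\Om}|\Om\cap B(x,\eps_0/4)|>0$. Hence the kernel of $\Lop^{m_0}$ is bounded below by a positive constant.
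\end{proof}

The same expansion defines $U_j$ on finite measures, and $T_j\delta_{x_0}$ is a continuous function bounded by $W_j$. Since $U_{0,N}1\ge1$ at $x_0$, we have $\lambda\ge\sigma$.

\subsection{A supermultiplicative functional}
For $j>i$ let
$$Z_{i,j}:=w_{i+1}\int U_{i+1,j}1,$$
and put $Z_{i,i}:=1$. The variable $Z_{i,j}$ is $\F_{i,j}$-measurable. By Lemma \ref{l.year}, $\int U_{i,j}f\ge Z_{i,j}\int f$ for $f\ge0$. Therefore, for $i<j\le l$,
\begin{equation}\label{super}
Z_{i,l}\ge Z_{i,j}Z_{j,l},\qquad w_{i+1}K_{i+1,j}\le Z_{i,j}\le\|U_{i,j}\|.
\end{equation}
Expanding $U_{1,N}$ according to its last factor $T_j$ also gives
\begin{equation}\label{last}
Z_{0,N}\ge\sum_{j=1}^NZ_{0,j-1}\,w_jK_{j,N}.
\end{equation}
We define
$$\beta:=\sup\{\theta\ge0\ |\ \E Z_{0,N}^\theta\le1\text{ for all }N\}.$$
Unlike $\alpha$, this exponent depends on the kernel. By Jensen's inequality and Fatou's lemma, $\E Z_{0,N}^\theta\le1$ for every finite $\theta\le\beta$.

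We shall use an elementary fact about positive random variables $Y_N$: if $\theta>\theta'>0$, then
\begin{equation}\label{tail}
\sup_N\E Y_N^{\theta'}=\infty\quad\Longrightarrow\quad\PP(Y_N\ge z)>z^{-\theta}\text{ for some }N\text{ and some }z>1.
\end{equation}
Indeed, otherwise $\E Y_N^{\theta'}\le\theta/(\theta-\theta')$ for all $N$.

\begin{lemma}\label{l.beta}
\
\begin{itemize}
\item[(i)] For $\theta\le\beta$ the function $f_\theta$ is bounded. Moreover, $\beta\le\alpha$.
\item[(ii)] For $\theta\le\beta$ and every stopping time $\tau\ge1$, we have $\E[Z_{0,\tau}^\theta;\tau<\infty]\le1$.
\item[(iii)] If $\beta\ge1$, then $\sum_tf_1(t)<\infty$.
\item[(iv)] For $\theta>\beta$ there are $N$ and $z>1$ with $\PP(Z_{0,N}\ge z)>z^{-\theta}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{super}, $f_\theta(t)\,\E w_1^\theta\le1$. If $\theta>\alpha$, then by continuity $\E e^{\theta\inf_VX}>1$ for some nonempty open set $V\subset\Om$. Thus $f_\theta$ grows exponentially, and $\theta>\beta$.

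(ii) Put $z_N:=\E Z_{0,N}^\theta\le1$ and $p_j:=\E[Z_{0,j}^\theta;\tau=j]$. By \eqref{super} and independence, $z_N\ge\sum_{j=1}^Np_jz_{N-j}$ for $N\ge1$. For $0<r<1$, the generating functions satisfy $\hat z(r)\ge1+\hat p(r)\hat z(r)$ with $\hat z(r)$ finite. Hence $\hat p(r)<1$, and we let $r\to1$.

(iii) Argue in the same way with $\theta=1$ and $p_j:=f_1(j-1)\,\E w_1$, using \eqref{last}.

(iv) Take $\theta'\in(\beta,\theta)$. By \eqref{super}, $\E Z_{0,N}^{\theta'}$ is unbounded in $N$, and \eqref{tail} applies.
\end{proof}

\subsection{Level sets of $h$}
For $s=2^{-i}\max h$, $i\ge0$, let $\Om_s:=\{x\in\Om\,|\,s/2<h(x)\le s\}$. Sums over $s$ will always run over these values. If $Y$ is a function of the first year, $Y_{i,j}$ denotes the sum of its copies over the years $i+1,\dots,j$.

\begin{lemma}\label{l.cells}
Assume \textup{(H4)}, and let $0<\theta<\alpha$, $\theta\le1$. There are $c,C>0$ such that, for each $s$, there is a family $\mathcal Y_s$ of at most $C$ functions of the first year with
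$$\sup_{\Om_s}S_{i,j}\le\max_{Y\in\mathcal Y_s}Y_{i,j}\quad\text{for all }i\le j,$$
and $\E e^{\theta Y}\le e^{-cs}$, $\E e^Y\le e^{Cs}$ for all $Y\in\mathcal Y_s$.
\end{lemma}

\begin{proof}
Fix $\theta<\theta_1<\theta_2<\alpha$. We first take $s$ small. After a linear change of variables and the removal of degenerate directions, $\zeta$ has identity covariance. Then $\psi(v):=\log\E e^{v\cdot\zeta}$ is convex, positive for $v\ne0$, and $\psi(v)\sim|v|^2/2$ at $0$. By dominated convergence, $\log\E e^{rs\rho_s}=o(s)$ for each fixed $r$.

For $x\in\Om_s$ we have $\eta(x)\cdot\zeta\le X(x)+h(x)+s\rho_s$ and $\E e^{\theta_2X(x)}\le1$. H\"older's inequality gives $\psi(\theta_1\eta(x))\le\theta_1h(x)+o(s)$. Hence, uniformly on $\Om_s$,
\begin{equation}\label{eta}
|\eta(x)|^2\le2h(x)/\theta_1+o(s).
\end{equation}
Fix a small $\eps>0$. For $x\in\Om_s$, let $h'$ be the largest multiple of $\eps s$ not exceeding $h(x)$. Let $v$ be any vertex of a cube of the grid $\eps\sqrt s\,\Z^m$ containing $\eta(x)$. We let $\mathcal Y_s$ consist of all the variables
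$$Y:=-h'+v\cdot\zeta+s\rho_s$$
obtained in this way. By \eqref{eta}, their number is bounded independently of $s$. A linear function on a cube is maximal at a vertex, which gives the bound on $S_{i,j}$.

For fixed $r>0$ we have $\log\E e^{rY}=-rh'+r^2|v|^2/2+o(s)$. For $r=1$ this is at most $Cs$. For $r=\theta$, by \eqref{eta}, it is at most
$$-\theta(1-\theta/\theta_1)s/2+C'\eps s+o(s),$$
with $C'$ independent of $\eps$. This is at most $-cs$ when $\eps$ and then $s$ are small.

The finitely many remaining sets $\Om_s$ lie in a compact set on which $h>0$. At a point $x$ of this set, $r\mapsto\log\E e^{rX(x)}$ is convex, vanishes at $0$ with negative slope, and is nonpositive at $\theta_2$. So $\E e^{\theta X(x)}<1$. By dominated convergence, $x$ has a neighbourhood $V$ with $\E e^{\theta\sup_VX}<1$. We take the variables $Y=\sup_VX$ given by a finite subcover.
\end{proof}

\begin{lemma}\label{l.S}
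Assumption \textup{(S)} implies \textup{(H4)}, $\alpha>0$, and $c|x-x_0|^2\le h(x)\le C|x-x_0|^2$ on $\bar\Om$. In particular, $1/h\in L^q(\Om)$ if and only if $q<n/2$.
\end{lemma}

\begin{proof}
The bounds on $h$ are clear. The function $X+h$ is the increment of $\xi_1-\bar a$ between $x_0$ and $x$. Let $\eta\cdot\zeta$ be its Taylor polynomial of order two at $x_0$, where $\eta$ lists the monomials and $\zeta$ the coefficients. The remainder is $o(|x-x_0|^2)$ and is bounded by $C(1+M_1+M_1')|x-x_0|^2$. This gives (H4). Finally, $|X(x)|\le C(M_1+M_1')|x-x_0|$. So $\E e^{\theta X(x)}\le1-\theta h(x)+C\theta^2|x-x_0|^2$ for $\theta\le1$, and $\alpha>0$.
\end{proof}

\section{Construction of a principal eigenpair}\label{s.con}

This section proves Proposition \ref{p.gap}. The construction is a Doeblin argument, in which the strict inequality $\lambda>\sigma$ supplies the minorisation.

\subsection{The condition is necessary}
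Let $\phi$ be a principal eigenfunction and $u_j:=U_{0,j}\phi(\omega)$. Since $X_j(x_0)=0$, Lemma \ref{l.year} gives
$$u_j(x_0)\ge u_{j-1}(x_0)\Big(1+\frac{w_j}{\phi(\vartheta^{j-1}\omega)(x_0)}\Big).$$
By the ergodic theorem, $\lambda-\sigma\ge\E\log(1+w_1/\phi(x_0))>0$.

\subsection{The condition is sufficient}
Let $\gamma:=\lambda-\sigma>0$. For positive continuous $u,v$, let $H(u,v)$ be the oscillation of $\log(u/v)$. Positive operators do not increase $H$, and $|\log(u/v)|\le H(u,v)$ when $\int u=\int v$.

\begin{lemma}\label{l.contr}
There are $\ell\ge1$ and $c>0$ such that, almost surely, for all large $N$ and all positive $v\in C(\bar\Om)$,
$$H(Uv,U1)\le e^{-cN}\frac{\sup v}{\inf v},\qquad\text{both for }U=U_{0,N\ell}\text{ and for }U=U_{-N\ell,0}.$$
\end{lemma}

Let us admit the lemma and conclude. Let $\phi_m(\omega)$ be $U_{-m,0}1$, normalised to have integral $1$. For $N\ell\le m\le(N+1)\ell$, the function $v=U_{-m,-N\ell}1$ satisfies $\sup v/\inf v=e^{o(N)}$. This follows from Lemma \ref{l.year}, since $M_j=o(|j|)$ almost surely. Hence $H(\phi_m,\phi_{N\ell})\le e^{-cN+o(N)}$, and $\phi_m$ converges uniformly to a positive continuous function $\phi$. As $U_1\phi_m(\omega)$ is a multiple of $\phi_{m+1}(\vartheta\omega)$, the limit is a principal eigenfunction.

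A solution with $u_0\ge0$, $u_0\not\equiv0$ is positive at time $1$. We apply the forward estimate, started at time $1$, to this solution and to the one issued from $\phi$. It shows that $H(u(N,\cdot),\phi(\vartheta^N\omega))\to0$ exponentially fast. For two eigenfunctions, the stationary sequence $H(\phi,\phi')(\vartheta^N\omega)$ therefore tends to $0$, so it vanishes. This proves Proposition \ref{p.gap}.

\begin{proof}[Proof of Lemma \ref{l.contr}]
By the law of large numbers in $C(\bar\Om)$, $\E\max S_{0,\ell}=o(\ell)$. Fix $\ell$ such that $D:=\|e^{S_{0,\ell}}\|$ satisfies $\E\log(2D)<\gamma\ell/4$, and let $V:=U_{0,\ell}$. By Lemma \ref{l.year}, there are positive $\F_{0,\ell}$-measurable variables $\underline w,\overline w$ with
$$\underline w\int f\le Vf-e^{S_{0,\ell}}f\le\overline w\int f\qquad(f\ge0).$$
For $u>0$ put $\eps(u):=\underline w\int u\,/\|Vu\|\in(0,1]$. If $m\le v/u\le m'$, we apply the lower bound to $v-mu$ and to $m'u-v$ and add the results. This gives
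\begin{equation}\label{doeb}
\operatorname{osc}(Vv/Vu)\le(1-\eps(u))\operatorname{osc}(v/u).
\end{equation}

The upper bound gives $\|Vu\|\le D\|u\|+(\overline w/\underline w)\eps(u)\|Vu\|$. So $\|Vu\|\le2D\|u\|$ unless $\eps(u)>\underline w/(2\overline w)$. In all cases $\|Vu\|\le De^\Delta\|u\|$, where $\Delta:=\log(\|V\|/D)\ge0$ is integrable. Therefore, for any $R>0$,
$$\log\frac{\|Vu\|}{\|u\|}\le G+R\,\eps(u),\qquad G:=\log(2D)+\Delta\one_{\{2\overline w\Delta/\underline w>R\}}.$$
We choose $R$ so large that $\E G<\gamma\ell/2$.

Now sum this inequality over the $N$ blocks of $\ell$ years which make up $U$, along the solution started from $1$. The left side adds up to $\log\|U\|$. This equals $\gamma\ell N+o(N)$ for both choices of $U$, by the subadditive ergodic theorem. The copies of $G$ are independent. So for large $N$, the sum of the $N$ values of $\eps$ exceeds $cN$, with $c:=\gamma\ell/(3R)$. By \eqref{doeb}, $\operatorname{osc}(Uv/U1)\le e^{-cN}\sup v$. Since $Uv/U1\ge\inf v$, the lemma follows.
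\end{proof}

We record a consequence. If $\lambda>\sigma$, the ratio $\|U_{0,N}1\|/\int U_{0,N}1$ is asymptotic to $\|\phi(\vartheta^N\omega)\|$, which is bounded along a subsequence by recurrence. Hence, for $\mu\ge0$,
\begin{equation}\label{mass}
\sup_Ne^{-\mu N}\int U_{0,N}1<\infty\ \text{ a.s.}\quad\Longrightarrow\quad\lambda\le\sigma+\mu.
\end{equation}

\section{Existence of a principal eigenfunction}\label{s.ex}

\subsection{Rare stretches}
We bound $\lambda$ from below by following a lineage which waits near the maximum of $\bar a$ until an exceptionally good run of years occurs.

\begin{lemma}\label{l.rare}
Let $A\subset\Om$ have positive measure, with $h\le1/T$ on $A$. Let $E\in\F_{0,\ell}$ be an event with $\PP(E)\ge\ell/T$, on which $Z_{0,\ell}\ge G\exp\langle S_{0,\ell}\rangle_A$ for a constant $G>0$. Then
$$(T+1)(\lambda-\sigma)\ge\log(G|A|)+\E\log w_1-1.$$
\end{lemma}

\begin{proof}
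Cut the years after the first into blocks of length $\ell$. Let $\tau$ be the end of the first block in which the translate of $E$ occurs. This is a stopping time with $\E(\tau-1)=\ell/\PP(E)\le T$. By \eqref{super} and Jensen's inequality on $A$,
$$\log Z_{0,\tau}\ge\log(w_1K_{1,\tau-\ell}Z_{\tau-\ell,\tau})\ge\log w_1+\log(G|A|)+\langle S_{1,\tau}\rangle_A.$$
By Wald's identity, the last term is integrable with mean $-\langle h\rangle_A\E(\tau-1)\ge-1$. Restarting the procedure at time $\tau$ produces independent, identically distributed cycles. We conclude by \eqref{super} and the law of large numbers, recalling that $\lambda\ge\sigma$.
\end{proof}

\begin{prop}\label{p.key}
If $\lambda=\sigma$ and $1/h\notin L^q(\Om)$, then $\alpha\ge\beta\ge1/q$.
\end{prop}

\begin{proof}
By compactness, we may choose the maximum point $x_0$ so that $1/h\notin L^q(B_r)$ for all $r>0$, where $B_r:=\Om\cap B(x_0,r)$. Once the result is proved for this choice, we have $\alpha>0$, and the choice is immaterial by \eqref{gamma}.

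Suppose that $\beta<\theta<1/q$, and take $N,z$ from Lemma \ref{l.beta}(iv). We have $\sup_{B_r}S_{0,N}\to0$ as $r\to0$. So, after decreasing $z>1$ slightly, we can fix $r$ with
$$\PP\big(Z_{0,N}\ge z\exp\sup\nolimits_{B_r}S_{0,N}\big)\ge z^{-\theta}.$$
Let $q<q'<1/\theta$. As $1/h\notin L^q(B_r)$, there are arbitrarily large $T$ for which $A:=B_r\cap\{h\le1/T\}$ has measure at least $T^{-q'}$. For such a $T$, let $m$ be the largest integer with $mNz^{\theta m}\le T$.

Let $E$ be the event that the inequality above holds in $m$ consecutive blocks of $N$ years. By \eqref{super}, Lemma \ref{l.rare} applies with $\ell=mN$ and $G=z^m=T^{1/\theta+o(1)}$. Since $G|A|\to\infty$, we obtain $\lambda>\sigma$, a contradiction. The inequality $\alpha\ge\beta$ is Lemma \ref{l.beta}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.int}\textup{(i)}]
Suppose that $\lambda=\sigma$. Proposition \ref{p.key} excludes $1/h\notin L^q$ with $q<1/\alpha$. If $1/h\notin L^1$, it gives $\beta\ge1$. Lemma \ref{l.beta}(iii) and Jensen's inequality then yield the contradiction
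$$\infty>\sum_{t\ge0}f_1(t)\ge\int\sum_{t\ge0}e^{-th}\ge\int\frac1h.$$
So $\lambda>\sigma$, and Proposition \ref{p.gap} applies.
\end{proof}

\subsection{The critical dimension}
We now prove Theorem \ref{t.dim}(i). For $n\le2$, and for $n<2/\alpha$, it follows from Theorem \ref{t.int}(i) and Lemma \ref{l.S}. Let $\theta:=2/n$, let $x_1$ be as in the statement, and suppose that $\lambda=\sigma$. Proposition \ref{p.key} gives $\alpha\ge\beta\ge\theta$, so that $\E e^{\theta X(x_1)}=1$. We shall build a stopping time which contradicts Lemma \ref{l.beta}(ii).

Let $\tilde\PP$ be the law under which the years are independent, each with density $e^{\theta X_j(x_1)}$ with respect to its original law. The random walk $S_{0,t}(x_1)$ has negative drift under $\PP$. By strict convexity of $r\mapsto\E e^{rX(x_1)}$, it has positive drift under $\tilde\PP$, and $\E e^{\theta X(x_1)/2}<1$.

For $y\in\{x_0,x_1\}$, we average $X_l$ over the ball $B(y,r_0t^{-1/2})$, with $r_0$ small and fixed. The linear term of the Taylor expansion cancels, so this average is at least $X_l(y)-M_l'/t$. We also have $Z_{i,j}\ge c_ke^{-4M_{i+1}}K_{i,j}$ by \eqref{super}. Jensen's inequality then gives, for $t\ge1$,
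\begin{equation}\label{ball}
Z_{i,i+t}^\theta\ge\frac ct\,e^{\theta S_{i,i+t}(y)-\theta\Xi_{i,t}},\qquad\Xi_{i,t}:=4M_{i+1}+\frac1t\sum_{l=i+1}^{i+t}M_l'.
\end{equation}
The mean of $\Xi_{i,t}$ is finite and independent of $i$ and $t$, under both laws.

For $t\ge1$ set $\ell_t:=\lceil C_1\log(t+1)\rceil$ and
$$A_t:=\{S_{j,t}(x_1)\le0\text{ for }0\le j<t\},\qquad B_t:=\{S_{t,t+j}(x_1)>0\text{ for }1\le j\le\ell_t\}.$$
A random walk with nonzero drift has a positive probability of always staying strictly on the side of its drift. Reversing time in the first case, we get $\PP(A_t)\ge c_1$ and $\tilde\PP(B_t)\ge c_1$, with $c_1>0$ independent of $t$ and $C_1$. Since $\PP(B_t)\le(\E e^{\theta X(x_1)/2})^{\ell_t}$, we can fix $C_1$ so that $\sum_t\PP(B_t)\le c_1/4$.

Let $t_*$ be the first $t\ge1$ for which $A_t\cap B_t$ occurs. Put $\tau:=t_*+\ell_{t_*}$, with $\tau=\infty$ if there is no such $t$. On $A_t$, the event $B_j$ is impossible when $j<t\le j+\ell_j$. Hence $\{t_*=t\}\in\F_{0,t+\ell_t}$, and $\tau$ is a stopping time. For a large constant $C_2$, the event
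$$A_t':=A_t\cap\{\Xi_{0,t}\le C_2\}\setminus\bigcup_{j+\ell_j<t}B_j\ \in\F_{0,t}$$
has probability at least $c_1/2$, and $t_*=t$ on $A_t'\cap B_t$. We use \eqref{ball} with $y=x_0$ and with $y=x_1$ respectively:
$$\E[Z_{0,t}^\theta;A_t']\ge\frac{c'}t,\qquad\E[Z_{t,t+\ell_t}^\theta;B_t]\ge\frac c{\ell_t}\tilde\E[e^{-\theta\Xi_{t,\ell_t}};B_t]\ge\frac{c'}{\ell_t}.$$
By \eqref{super} and independence,
$$\E[Z_{0,\tau}^\theta;\tau<\infty]\ge\sum_{t\ge1}\frac{c'^2}{t\,\ell_t}=\infty.$$
This contradicts Lemma \ref{l.beta}(ii). \qed

\subsection{Arbitrary noise}
We turn to Theorem \ref{t.gen}(ii). By Propositions \ref{p.gap} and \ref{p.key}, $\beta>0$. If $\beta\ge1$, Lemma \ref{l.beta}(iii) gives the result. Assume then that $\beta<1$, and put
$$F_\theta(T):=\sum_{0\le t<T}f_\theta(t),\qquad\gamma(\theta):=\limsup_{T\to\infty}\frac{\log F_\theta(T)}{\log T}.$$
The function $\gamma$ is convex by H\"older's inequality. It maps $(0,\beta]$ into $[0,1]$ by Lemma \ref{l.beta}(i). So $\gamma_*:=\lim_{\theta\uparrow\beta}\gamma(\theta)$ exists. It is enough to prove that $\gamma_*=0$, because $\gamma(\theta)<\eps$ implies $\sum_{t\ge1}t^{-\eps}f_\theta(t)<\infty$.

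Suppose that $\gamma_*>0$, and let $\delta:=\gamma_*/14$. The idea is to signal the end of each waiting period by a rare stretch, which costs almost nothing at exponents close to $\beta$. Choose $\kappa>0$ so small that
$$\theta_0:=\beta-2\kappa>0,\qquad\theta_1:=\beta-\kappa,\qquad\theta_2:=\beta+\kappa$$
satisfy $\gamma(\theta_0)>\gamma_*-\delta$, $\gamma(\theta_1)<\gamma_*+\delta$ and $2\kappa/\theta_1\le\delta$. There are then arbitrarily large integers $T$ with
$$F_{\theta_0}(T)\ge T^{\gamma_*-\delta},\qquad F_{\theta_1}(T)\le T^{\gamma_*+\delta}.$$
Take $N,z$ from Lemma \ref{l.beta}(iv) for the exponent $\theta_2$. Let $m$ be the least integer such that $G:=z^m$ satisfies $G^\kappa\ge T^{4\delta}$, and let $\ell:=mN=O(\log T)$. By \eqref{super} and Markov's inequality, the events $E_t:=\{Z_{1+t,1+t+\ell}\ge G\}$ satisfy
$$G^{-\theta_2}\le\PP(E_t)\le G^{-\beta}.$$

Let $B_t\in\F_{1,1+t}$ be the union of the $E_{t'}$ with $0\le t'<t$ and $t'\equiv t\pmod\ell$. H\"older's inequality, in the variables $t$ and $\omega$ together, gives
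$$\sum_{t<T}\E[K_{1,1+t}^{\theta_0};B_t]\le F_{\theta_1}(T)^{\theta_0/\theta_1}(T^2G^{-\beta})^{\kappa/\theta_1}\le T^{\gamma_*+\delta}\,T^\delta\,G^{-\kappa}\le T^{\gamma_*-2\delta}.$$
For large $T$ there is thus a residue class $I\subset\{0,\dots,T-1\}$ modulo $\ell$ with
$$\sum_{t\in I}\E[K_{1,1+t}^{\theta_0};B_t^c]\ge\frac{T^{\gamma_*-\delta}}{2\ell}.$$
Let $\tau:=1+t+\ell$ for the first $t\in I$ such that $E_t$ occurs, and $\tau:=\infty$ if there is none. This is a stopping time. For $t\in I$, on $B_t^c\cap E_t$ we have $\tau=1+t+\ell$ and $Z_{0,\tau}\ge w_1K_{1,1+t}G$. By independence, and since $G^\kappa\le z^\kappa T^{4\delta}$,
$$\E[Z_{0,\tau}^{\theta_0};\tau<\infty]\ge\E w_1^{\theta_0}\,\frac{T^{\gamma_*-\delta}}{2\ell}\,G^{-3\kappa}\ge\frac{c\,T^{\gamma_*-13\delta}}{\log T}=\frac{c\,T^\delta}{\log T}.$$
For large $T$ this contradicts Lemma \ref{l.beta}(ii). \qed

\section{Non-existence of a principal eigenfunction}\label{s.non}

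Expanding the product $U_{0,N}$ and using Lemma \ref{l.year}, we obtain
\begin{equation}\label{upper}
\int U_{0,N}1\le\sum_{m\ge0}\ \sum_{1\le j_1<\dots<j_m\le N}K_{0,j_1-1}W_{j_1}K_{j_1,j_2-1}\cdots W_{j_m}K_{j_m,N}.
\end{equation}
In each term, the factors depend on disjoint sets of years.

\begin{proof}[Proof of Theorem \ref{t.gen}\textup{(i)}]
Let $\Sigma:=\sum_{t\ge0}f_\theta(t)$. When $\|k\|$ is small, $\Sigma\,\E W_1^\theta<1$. Since $r\mapsto r^\theta$ is subadditive, \eqref{upper} gives
\begin{equation}\label{frac}
\sum_{N\ge0}\E\Big(\int U_{0,N}1\Big)^\theta\le\sum_{m\ge0}\Sigma^{m+1}(\E W_1^\theta)^m<\infty.
\end{equation}
So $\int U_{0,N}1\to0$ almost surely, and $\lambda=\sigma$ by \eqref{mass}. By Proposition \ref{p.gap} there is no principal eigenfunction. Now define
$$\nu(\omega):=\delta_{x_0}+\sum_{j\le0}U_{j,0}T_j\delta_{x_0}.$$
Its mass is at most $1+\sum_{j\le0}W_j\int U_{j,0}1$. This has a finite moment of order $\theta$, by \eqref{frac} and independence. Since $U_1\delta_{x_0}=\delta_{x_0}+T_1\delta_{x_0}$, we have $U_1\nu(\omega)=\nu(\vartheta\omega)$.
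\end{proof}

\begin{proof}[Proof of Theorems \ref{t.int}\textup{(ii)} and \ref{t.dim}\textup{(ii)}]
The set $\Om\cap\{h=0\}$ is negligible. So for $0<\theta<\alpha$, $\theta\le1$, Lemma \ref{l.cells} gives
\begin{equation}\label{Kcells}
K_{i,j}\le\sum_s|\Om_s|\sum_{Y\in\mathcal Y_s}e^{Y_{i,j}},\qquad f_\theta(t)\le C\sum_s|\Om_s|^\theta e^{-cst}.
\end{equation}
Hence $\sum_tf_\theta(t)\le C\sum_s|\Om_s|^\theta/s$. If $\alpha>1$ and $1/h\in L^1$, this is finite for $\theta=1$. If $1/h\in L^q$ with $q>\max\{1,1/\alpha\}$, then $|\Om_s|\le Cs^q$, and the sum is finite for $1/q<\theta<\min\{1,\alpha\}$. In both cases Theorem \ref{t.gen}(i) applies. Theorem \ref{t.dim}(ii) follows by Lemma \ref{l.S}.
\end{proof}

\section{Asymptotic behaviour for weak dispersal}\label{s.as}

We prove Theorem \ref{t.exp}. For the kernel $d\,k$ with $d\le1$, Lemma \ref{l.year} gives $w_j\ge cd\,e^{-2M_j}$ and $W_j\le Cd\,e^{2M_j}$. In this section, constants do not depend on $d$.

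\subsection{The lower bound}
Assume that $\alpha p<1$, and fix $\alpha<\theta'<\theta<1/p$. By \eqref{alpha}, \eqref{gamma} and dominated convergence, there are a nonempty open set $V\subset\Om$ and $s_0>0$ such that
$$Y:=\inf_VX-\sup_{\{h\le s_0\}}X\quad\text{satisfies}\quad\E e^{\theta'Y}>1.$$
By \eqref{tail}, there are $N$ and $z>1$ with $\PP(e^{Y_{0,N}}\ge z)>z^{-\theta}$.

Let $E$ be the event that $M_1$ does not exceed its median and that this inequality holds in each of the next $m$ blocks of $N$ years. Put
$$\ell:=1+mN,\qquad T:=2\ell z^{\theta m},\qquad A:=\Om\cap\{h\le1/T\}.$$
Then $\PP(E)\ge\ell/T$. For $m$ large, on $E$ we have
$$Z_{0,\ell}\ge w_1K_{1,\ell}\ge cd\,z^m\exp\langle S_{0,\ell}\rangle_A.$$
As $m\to\infty$, $z^m=T^{1/\theta+o(1)}$ and $|A|=T^{-p+o(1)}$. Lemma \ref{l.rare} therefore gives
$$(T+1)(\lambda(d)-\sigma)\ge\log\big(d^2\,T^{1/\theta-p+o(1)}\big)-C,$$
where $o(1)$ does not depend on $d$.

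Consecutive values of $T$ have bounded ratio. So for any $\eps>0$ we can take $T$ comparable to $d^{-2\theta/(1-\theta p)-\eps}$. The right side then exceeds $1$ for small $d$, and $\lambda(d)-\sigma\ge1/(T+1)$. Letting $\eps\to0$ and $\theta\downarrow\alpha$ gives the lower bound.

\subsection{The upper bound}
A direct use of \eqref{upper} gives only half of the exponent. The reason is that a rare stretch costs two jumps, one to enter and one to leave. We therefore sum over every other jump time before taking the fractional moment. Let
$$K^{(2)}_t:=\sum_{j=1}^tK_{0,j-1}\,e^{2M_j}K_{j,t}.$$
Fix $0<\theta<\min\{\alpha,1/p\}$ and $0<\eps<p/2$.

\begin{lemma}\label{l.two}
For $0<\mu\le1$, we have $\sum_te^{-\theta\mu t}\,\E(K_t^{(2)})^\theta\le C\mu^{\theta(p-2\eps)-1}$.
\end{lemma}

We first deduce the upper bound. In \eqref{upper}, group the factors $K$ into consecutive pairs and sum over the jump time inside each pair. The right side is then at most a sum of products of independent factors. Each product consists of a number of groups $Cd\,K^{(2)}W$, followed by a last factor $K$ or $Cd\,K^{(2)}$.

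The function $f_\theta$ is bounded by \eqref{Kcells}. As in \eqref{frac}, the series $\sum_Ne^{-\theta\mu N}\E(\int U_{0,N}1)^\theta$ thus converges as soon as $C'd^{2\theta}\mu^{\theta(p-2\eps)-1}<1$. By \eqref{mass}, for small $d$,
$$\lambda(d)-\sigma\le C\,d^{\frac{2\theta}{1-\theta(p-2\eps)}}.$$
Letting $\eps\to0$ and $\theta\uparrow\min\{\alpha,1/p\}$ completes the proof of both assertions of Theorem \ref{t.exp}.

\begin{proof}[Proof of Lemma \ref{l.two}]
By \eqref{Kcells}, $K_t^{(2)}$ is at most the sum, over $s,s'$ and over $Y\in\mathcal Y_s$, $Y'\in\mathcal Y_{s'}$, of $|\Om_s||\Om_{s'}|Q_t$, where
$$Q_t:=\sum_{j=1}^t\exp(Y_{0,j-1}+2M_j+Y'_{j,t}).$$
Let $s_-:=\min\{s,s'\}$, $s_+:=\max\{s,s'\}$ and $L:=\lceil1/s_+\rceil\le C/s_+$. Cut $\{1,\dots,t\}$ into intervals $I=(i,i']$ of length $L$, the last one possibly shorter. The part of $Q_t$ which comes from $I$ is a product of three independent factors,
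$$e^{Y_{0,i}}\,R_I\,e^{Y'_{i',t}},\qquad R_I:=\sum_{j\in I}\exp(Y_{i,j-1}+2M_j+Y'_{j,i'}).$$
By Lemma \ref{l.cells}, $\E R_I\le CLe^{Cs_+L}\le C'L$. So $\E R_I^\theta\le CL^\theta$ by Jensen's inequality, and
$$\E Q_t^\theta\le CL^\theta\sum_Ie^{-c(si+s'(t-i'))}\le Cs_+^{-\theta}e^{-cs_-t/2}.$$
For the last step we split the exponent into two halves. One half is controlled by $si+s'(t-i')\ge s_-(t-L)$. The other half has a bounded sum over $I$, because $s_+L\ge1$.

Now $|\Om_s|\le Cs^{p-\eps}$, and the sums over $s$ are dyadic. Using $p\ge1$ and $0<\theta(p-2\eps)<1$, we get
$$\sum_te^{-\theta\mu t}\,\E(K_t^{(2)})^\theta\le C\sum_{s_-\le s_+}\frac{s_-^{\theta(p-\eps)}s_+^{\theta(p-1-\eps)}}{s_-+\mu}\le C\sum_s\frac{s^{\theta(p-2\eps)}}{s+\mu}\le C\mu^{\theta(p-2\eps)-1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.red}]
By comparison, $\lambda(d)-d\max b\le\Lambda(d)\le\lambda(d)-d\min b$. By Lemma \ref{l.S}, Theorem \ref{t.exp} applies with $p=n/2$. It gives $(\lambda(d)-\sigma)/d\to\infty$ if $2/\alpha>n+4$, and $(\lambda(d)-\sigma)/d\to0$ if $2/\alpha<n+4$.
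\end{proof}

\begin{remark}
Consider the logistic equation $\partial_tu=d(\Lop u-bu)+u(a-u)$ with $u_0\ge0$, $u_0\not\equiv0$. If $v$ solves the linearised equation with the same datum, then
$$v\exp\Big(-\int_0^t\|u(s,\cdot)\|\,ds\Big)\le u\le v.$$
So the population dies out if $\Lambda(d)<0$, while $\liminf_NN^{-1}\int_0^N\|u(s,\cdot)\|\,ds\ge\Lambda(d)$ in all cases. Adding a constant to $a$ changes neither $\alpha$ nor $\Lambda(d)-\sigma$. Hence, when $2/\alpha>n+4$ in Corollary \ref{c.red}, weak dispersal allows persistence in habitats where $\sigma$ is slightly negative, that is, where every location is a sink.
\end{remark}

\begin{remark}
Theorems \ref{t.int}--\ref{t.exp} use the equation only through Lemma \ref{l.year}. They therefore also hold for the model with discrete generations $u_j=e^{\xi_j}(u_{j-1}+\Lop u_{j-1})$ with $\inf k>0$. For $k$ constant, this is a house-of-cards model \cite{Ki} with random fitness functions.
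\end{remark}

\begin{thebibliography}{99}

\bibitem{BBL} M.~Bernard, J.-P. Bouchaud and P.~Le Doussal. Mean-field theory for heterogeneous random growth with redistribution. \emph{Phys. Rev. E}, 113:L032101, 2026.

\bibitem{BG} T.~Bodineau and G.~Giacomin. On the localization transition of random copolymers near selective interfaces. \emph{J. Stat. Phys.}, 117:801--818, 2004.

\bibitem{BHO} E.~Bolthausen, F.~den Hollander and A.~A. Opoku. A copolymer near a selective interface: variational characterization of the free energy. \emph{Ann. Probab.}, 43:875--933, 2015.

\bibitem{Bu} R.~B\"urger. Perturbations of positive semigroups and applications to population genetics. \emph{Math. Z.}, 197:259--272, 1988.

\bibitem{Co1} J.~Coville. On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators. \emph{J. Differential Equations}, 249:2921--2953, 2010.

\bibitem{Co2} J.~Coville. Singular measure as principal eigenfunction of some nonlocal operators. \emph{Appl. Math. Lett.}, 26:831--835, 2013.

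\bibitem{DH} B.~Derrida and H.~J. Hilhorst. Singular behaviour of certain infinite products of random $2\times2$ matrices. \emph{J. Phys. A}, 16:2641--2654, 1983.

\bibitem{HSV} V.~Hutson, W.~Shen and G.~T. Vickers. Spectral theory for nonlocal dispersal with periodic or almost-periodic time dependence. \emph{Rocky Mountain J. Math.}, 38:1147--1175, 2008.

\bibitem{Ka} S.~Karlin. Classifications of selection-migration structures and conditions for a protected polymorphism. \emph{Evol. Biol.}, 14:61--204, 1982.

\bibitem{Ke} H.~Kesten. Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.}, 131:207--248, 1973.

\bibitem{Ki} J.~F.~C. Kingman. A simple model for the balance between selection and mutation. \emph{J. Appl. Probab.}, 15:1--12, 1978.

\bibitem{OS} M.~A. Onyido and W.~Shen. Nonlocal dispersal equations with almost periodic dependence. I. Principal spectral theory. arXiv:2011.00306.

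\bibitem{RS} N.~Rawal and W.~Shen. Criteria for the existence and lower bounds of principal eigenvalues of time periodic nonlocal dispersal operators and applications. \emph{J. Dynam. Differential Equations}, 24:927--954, 2012.

\bibitem{SV} W.~Shen and G.~T. Vickers. Spectral theory for general nonautonomous/random dispersal evolution operators. \emph{J. Differential Equations}, 235:262--297, 2007.

\bibitem{SZ} W.~Shen and A.~Zhang. Spreading speeds for monostable equations with nonlocal dispersal in space periodic habitats. \emph{J. Differential Equations}, 249:747--795, 2010.

\bibitem{ST} D.~Steinsaltz and S.~Tuljapurkar. Stochastic growth rates for populations in random environments with rare migration. arXiv:1809.04025.

\bibitem{T} F.~L. Toninelli. Disordered pinning models and copolymers: beyond annealed bounds. \emph{Ann. Appl. Probab.}, 18:1569--1587, 2008.

\bibitem{WP} D.~Waxman and J.~R. Peck. Pleiotropy and the preservation of perfection. \emph{Science}, 279:1210--1213, 1998.

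\bibitem{Y} L.~Yuan. Kingman's model with random mutation probabilities: convergence and condensation I. arXiv:2001.07033.

\end{thebibliography}

\end{document}
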